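\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts}

\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\Lower}{Lower}
\newcommand{\cor}[1]{\langle\langle #1\rangle\rangle}

\begin{document}

\title[The string equation and $r$-spin numbers]{The string equation and a
recursion for\\ Witten's $r$-spin numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the recursion of Liu, Vakil and Xu for Witten's
$r$-spin numbers, for all $r$ and all genera (Theorem~\ref{main}). Like the
original proof, it starts from Witten's conjecture, a theorem of Faber, Shadrin
and Zvonkine. The quadratic term of the recursion, originally found by
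elimination and Lagrange inversion, is read off from the quadratic term of the
string equation. The method is restriction to the small phase space, an idea
that goes back to Dijkgraaf and Witten. As a supplement, \S\ref{sectionclosed}
gives a closed formula for the terms of lower genus (Theorem~\ref{closed}).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sectionintro}

In his work on two dimensional gravity, Witten \cite{Wi} attached intersection
numbers to the moduli spaces of $r$-spin curves and predicted that they are
governed by the Gel'fand--Dikii hierarchy. We first set up the notation, which
agrees with that of \cite{Wi,LVX}.

Let $r\geq2$. Given labels $0\leq m_1,\dots,m_s\leq r-2$, an $r$-spin structure
on a genus $g$ curve with marked points $x_1,\dots,x_s$ is an $r$-th root of
the twisted canonical bundle $\mathcal K(-\sum m_ix_i)$. The moduli space of
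these structures gives rise to Witten's class $c_W(m_1,\dots,m_s)$ on
$\overline{\mathcal M}_{g,s}$, of complex degree
$\big((g-1)(r-2)+\sum m_i\big)/r$; see \cite{Wi,JKV,FSZ}. (The label $r-1$ is
omitted because it makes the class vanish.) The $r$-spin numbers are
$$
\langle\tau_{n_1,m_1}\cdots\tau_{n_s,m_s}\rangle_g
=\int_{\overline{\mathcal M}_{g,s}}c_W(m_1,\dots,m_s)\,
\psi_1^{n_1}\cdots\psi_s^{n_s}.
$$
They vanish unless
\begin{equation}\label{eqdim}
\sum_{i=1}^s(r-rn_i-m_i)=(r+1)(2-2g).
\end{equation}
Let $F_g=\langle\exp\sum t_{n,m}\tau_{n,m}\rangle_g$ be their generating series
in genus $g$, and let $F=\sum_gF_g$. We write
$$
\cor{\tau_{n_1,m_1}\cdots\tau_{n_s,m_s}}
=\frac{\partial^sF}{\partial t_{n_1,m_1}\cdots\partial t_{n_s,m_s}},
$$
and add a subscript $g$ when $F$ is replaced by $F_g$.

Put $x=t_{0,0}$. Witten's conjecture asserts that there is a solution
\begin{equation}\label{eqQ}
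Q=D^r+\sum_{i=0}^{r-2}\gamma_iD^i,\qquad
D=\frac{\sqrt{-1}}{\sqrt r}\frac{\partial}{\partial x},
\end{equation}
of the Gel'fand--Dikii hierarchy, whose coefficients are power series in the
$t_{n,m}$, such that
\begin{equation}\label{eqwitten}
\cor{\tau_{0,0}\tau_{n,m}}
=\frac{(-r)^{n+1}}{(m+1)(r+m+1)\cdots(nr+m+1)}\,\res Q^{n+(m+1)/r}.
\end{equation}
Here $\res$ is the coefficient of $D^{-1}$. This was proved by Kontsevich
\cite{Ko} for $r=2$, and in general by Faber, Shadrin and Zvonkine \cite{FSZ},
using work of Givental \cite{Gi}.

From \eqref{eqwitten}, Liu, Vakil and Xu \cite[Theorem~4.1]{LVX} derived the
recursion
\begin{equation}\label{eqmain}
\cor{\tau_{1,0}\tau_{0,0}}_g
=\frac12\sum_{g'=0}^{g}\sum_{m=0}^{r-2}
\cor{\tau_{0,0}\tau_{0,m}}_{g'}\cor{\tau_{0,r-2-m}\tau_{0,0}}_{g-g'}+\Lower(r),
\end{equation}
in which $\Lower(r)$ is an explicit polynomial in double brackets of genus less
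than $g$ (see also \cite{LX}). The substance of their proof is the
determination of the quadratic term. They follow the coefficients of the powers
$Q^{k/r}$ through a sequence of eliminations, arrive at a quadratic identity
among the coefficients of powers of a formal series, and prove that identity by
Lagrange inversion \cite[Theorem~3.5, Proposition~3.6, Appendix~A]{LVX}.

We show that this calculation can be dropped. By \eqref{eqwitten}, the series
$\cor{\tau_{1,0}\tau_{0,0}}$ is \emph{some} homogeneous differential polynomial
in the series $\cor{\tau_{0,0}\tau_{0,m}}$. On the small phase space the latter
become the coordinates, and every monomial containing a derivative vanishes.
The remaining monomials are then displayed by the string equation.

The idea of determining a relation among two-point functions on the small phase
space is due to Dijkgraaf and Witten \cite{DW}. They used it in genus zero,
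together with the topological recursion relation; see also
\cite[Lemma~1.3]{EGX}. Here it is applied directly to the all-genus identity
\eqref{eqwitten}, and no topological recursion relation is needed. Differential
polynomials for the two-point functions of the Gel'fand--Dikii hierarchy were
also studied by Natanzon \cite{Na}. Their existence for general semisimple
theories is a much deeper theorem of Buryak, Posthuma and Shadrin \cite{BPS},
which we do not use.

Here is the plan. In \S\ref{sectionreview} we record two basic properties of
$r$-spin numbers. In \S\ref{sectionpdo} we determine the structure of
$\res Q^{1+1/r}$, and in \S\ref{sectionalgorithm} we separate the genera, which
completes the proof of \eqref{eqmain}. In \S\ref{sectionclosed}, on which the
proof does not depend, we write $\Lower(r)$ in closed form.

\section{Review: the string equation and the dimension constraint}
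\label{sectionreview}

Apart from \eqref{eqwitten}, the proof uses only the following two facts
\cite{Wi,JKV}.

\begin{enumerate}
\item[i)] \emph{(string equation)}
\begin{equation}\label{eqstring}
\cor{\tau_{0,0}}=\frac12\sum_{m=0}^{r-2}t_{0,m}t_{0,r-2-m}
+\sum_{n\geq0}\sum_{m=0}^{r-2}t_{n+1,m}\cor{\tau_{n,m}}.
\end{equation}
\item[ii)] \emph{(dimension constraint)} Give $t_{n,m}$ the \emph{degree}
$r-rn-m$. By \eqref{eqdim}, $F_g$ is homogeneous of degree $(r+1)(2-2g)$. Its
derivatives are therefore homogeneous, with
\begin{align}
\deg\cor{\tau_{1,0}\tau_{0,0}}_g&=r+2-2g(r+1),\label{eqdeg1}\\
\deg\cor{\tau_{0,m_1}\cdots\tau_{0,m_s}}_g
&=\sum_{i=1}^s(m_i+1)-(2g+s-2)(r+1).\label{eqdeg2}
\end{align}
\end{enumerate}

The \emph{small phase space} is the locus where $t_{n,m}=0$ for all $n>0$.

\section{Residues of formal pseudodifferential operators}\label{sectionpdo}

For the moment, treat the coefficients $\gamma_i$ in \eqref{eqQ} and their
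$x$-derivatives $\gamma_i^{(j)}$ as independent variables, and let $\mathcal A$
be the polynomial ring that they generate over $\mathbb C$. Operators
$\sum_{k\leq N}f_kD^k$ with $f_k\in\mathcal A$ are multiplied by the rule
$$
D^k\cdot f=\sum_{j\geq0}\binom kj(D^jf)\,D^{k-j},\qquad k\in\mathbb Z.
$$
Give $D$ the \emph{weight} $1$ and $\gamma_i^{(j)}$ the weight $r-i+j$. The
rule respects weights, and $Q$ has weight $r$.

In the $r$-th power of $D+\sum_{i>0}w_{-i}D^{-i}$, the coefficient of
$D^{r-1-i}$ is $rw_{-i}$ plus a differential polynomial in
$w_{-1},\dots,w_{-i+1}$. By induction on $i$, the operator $Q$ has a unique
root $Q^{1/r}$ of this form, and it is homogeneous of weight $1$. Thus
$\res Q^{k/r}\in\mathcal A$ has weight $k+1$. Define
$$
z_m=-\frac r{m+1}\res Q^{(m+1)/r}\quad(0\leq m\leq r-2),
\qquad P=\frac{r^2}{r+1}\res Q^{1+1/r}.
$$
Then $z_m^{(j)}=\partial^jz_m/\partial x^j$ has weight $m+j+2$, and $P$ has
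weight $r+2$.

\begin{lemma}[Witten, \cite{Wi}]\label{coordinates}
Every element of $\mathcal A$ is, in a unique way, a polynomial in the
$z_m^{(j)}$.
\end{lemma}

\begin{proof}
Since $z_m$ has weight $m+2$, there is a constant $c$ with
$$
z_m=c\,\gamma_{r-2-m}
+(\text{a differential polynomial in the $\gamma_i$ with $i>r-2-m$}).
$$
To find $c$, set $\gamma_{r-2-m}=1$ and all other $\gamma_i=0$. Then
$$
Q^{(m+1)/r}=D^{m+1}(1+D^{-m-2})^{(m+1)/r}
$$
has residue $(m+1)/r$, so $c=-1$. The change of variables from the $\gamma_i$
to the $z_m$ is therefore triangular and invertible.
\end{proof}

We can now prove the structure theorem.

\begin{theorem}[Liu--Vakil--Xu, {\cite[Theorem~3.5]{LVX}}]\label{structure}
As a polynomial in the $z_m^{(j)}$,
\begin{equation}\label{eqstructure}
P=\frac12\sum_{m=0}^{r-2}z_mz_{r-2-m}+W_r(z),
\end{equation}
where every monomial of $W_r(z)$ has weight $r+2$ and contains some $z_m^{(j)}$
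with $j>0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{coordinates} we may write $P=P_0(z_0,\dots,z_{r-2})+W_r(z)$,
where $W_r$ collects the monomials that contain a derivative. All monomials
have weight $r+2$. The variable $z_{r-2}'$ does not occur, since it has weight
$r+1$ and no variable has weight $1$.

To find $P_0$, evaluate this identity on the solution $Q$ in \eqref{eqwitten},
for which
\begin{equation}\label{eqvalues}
z_m^{(j)}=\cor{\tau_{0,0}^{j+1}\tau_{0,m}},\qquad P=\cor{\tau_{1,0}\tau_{0,0}}.
\end{equation}
Differentiate the string equation \eqref{eqstring} with respect to $t_{0,m}$,
or with respect to $t_{1,0}$, and restrict to the small phase space. There we
get
$$
z_m=t_{0,r-2-m},\qquad
P=\cor{\tau_{0,0}}=\frac12\sum_{m=0}^{r-2}t_{0,m}t_{0,r-2-m}.
$$
The restriction commutes with $\partial/\partial x=\partial/\partial t_{0,0}$.
So every $z_m^{(j)}$ with $j>0$, other than $z_{r-2}'$, restricts to zero, and
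hence so does $W_r(z)$. What is left is
$$
P_0(t_{0,r-2},\dots,t_{0,0})=\frac12\sum_{m=0}^{r-2}t_{0,m}t_{0,r-2-m}.
$$
The $t_{0,m}$ are independent variables, so this determines the polynomial
$P_0$.
\end{proof}

The polynomial $W_r$ is obtained by a finite calculation: expand the $r$
residues that define $z_0,\dots,z_{r-2}$ and $P$, and solve the triangular
system of Lemma~\ref{coordinates}. By the uniqueness in that lemma, it is the
same polynomial as the $W_r$ of \cite{LVX}.

\begin{example}
For $r=2$ we have $\res Q^{1/2}=\frac12\gamma_0$ and
$\res Q^{3/2}=\frac18(3\gamma_0^2+D^2\gamma_0)$. Hence $z_0=-\gamma_0$ and
$P=\frac12z_0^2+\frac1{12}z_0''$, so $W_2=\frac1{12}z_0''$.
\end{example}

\section{The recursion for Witten's $r$-spin numbers}\label{sectionalgorithm}

The main theorem follows by sorting \eqref{eqstructure} according to degree.

\begin{theorem}[Liu--Vakil--Xu, {\cite[Theorem~4.1]{LVX}}]\label{main}
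The recursion \eqref{eqmain} holds for all $r\geq2$ and $g\geq0$, where
$\Lower(r)$ is obtained from $W_r(z)$ by making, in each monomial, the
replacement
\begin{equation}\label{eqreplace}
\prod_{k=1}^{\ell}z_{m_k}^{(j_k)}\ \longmapsto
\sum_{\substack{g_1,\dots,g_\ell\geq0\\ \sum_k(2g_k+j_k)=2g}}\
\prod_{k=1}^{\ell}\cor{\tau_{0,0}^{j_k+1}\tau_{0,m_k}}_{g_k}.
\end{equation}
In every product occurring in $\Lower(r)$, the genera add up to less than $g$.
\end{theorem}

\begin{proof}
Substitute \eqref{eqvalues} into \eqref{eqstructure} and expand each double
bracket by genus. Every monomial of \eqref{eqstructure} satisfies
$\sum_k(m_k+j_k+2)=r+2$, so \eqref{eqdeg2} gives
$$
\deg\prod_k\cor{\tau_{0,0}^{j_k+1}\tau_{0,m_k}}_{g_k}
=r+2-(r+1)\sum_k(2g_k+j_k).
$$
Now take the part of degree $r+2-2g(r+1)$. On the left we get
$\cor{\tau_{1,0}\tau_{0,0}}_g$, by \eqref{eqdeg1}. On the right, each monomial
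undergoes the replacement \eqref{eqreplace}. This turns
$\frac12\sum z_mz_{r-2-m}$ into the quadratic term of \eqref{eqmain}, and $W_r$
into $\Lower(r)$. Every monomial of $W_r$ has $\sum j_k>0$, which forces
$\sum g_k<g$.
\end{proof}

\begin{remark}
The weights, Witten's lemma and the degree count also appear in \cite{LVX}.
What has changed is the proof of Theorem~\ref{structure}. The proof given there
is purely algebraic, while ours uses the solution \eqref{eqwitten} as a test
case. This adds no hypothesis to Theorem~\ref{main}, since both proofs need
\eqref{eqwitten} to pass from operators to intersection numbers. For $r=2$, the
recursion is itself the KdV equation of the Witten--Kontsevich theorem. We also
do not need to know that $\sum j_k$ is always even
\cite[Proposition~3.11]{LVX}, because an odd value would only make the sum in
\eqref{eqreplace} empty.
\end{remark}

For completeness, we recall from \cite[\S4]{LVX} how the recursion determines
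all $r$-spin numbers. The genus zero numbers are known from \cite{Wi}. Let
$g\geq1$, assume that all numbers of lower genus are known, and put
$X=\prod_{i=1}^s\tau_{n_i,m_i}$ and $X_I=\prod_{i\in I}\tau_{n_i,m_i}$.

\emph{(i)} Differentiate \eqref{eqmain} with respect to the $t_{n_i,m_i}$ and
set all variables to zero. By the dilaton equation \cite{Wi,JKV}, the left side
becomes
$$
\langle\tau_{1,0}\tau_{0,0}X\rangle_g=(2g-1+s)\langle\tau_{0,0}X\rangle_g.
$$
On the right, the terms that involve genus $g$ add up to
$$
\sum_{m=0}^{r-2}\ \sum_{I\sqcup J=\{1,\dots,s\}}
\langle\tau_{0,0}\tau_{0,m}X_I\rangle_g\,
\langle\tau_{0,0}\tau_{0,r-2-m}X_J\rangle_0.
$$
The terms with $|J|\leq1$ contribute $a\langle\tau_{0,0}X\rangle_g$, where
$a\leq s$ is the number of $i$ with $n_i=0$. In the others, the genus $g$
factor has at most $s$ points. Since $2g-1+s-a>0$, we obtain
$\langle\tau_{0,0}X\rangle_g$ by induction on $s$.

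\emph{(ii)} By the string equation,
$\langle\tau_{0,0}\tau_{n_1+1,m_1}\prod_{i\geq2}\tau_{n_i,m_i}\rangle_g$ equals
$\langle X\rangle_g$ plus $s$-point numbers with a smaller value of
$n_2+\dots+n_s$. Induction on this value gives $\langle X\rangle_g$.

\section{A closed formula for the terms of lower genus}\label{sectionclosed}

In Theorem~\ref{main}, as in \cite{LVX}, the polynomial $W_r$ is computed for
one $r$ at a time. If we admit double brackets with arbitrary insertions
$\tau_{0,m}$, then a single formula covers all $r$, and it is only quadratic.
Let $y$ be a formal variable, put
$$
V=\sum_{m=0}^{r-2}y^{m+1}\tau_{0,m},
$$
and extend the double brackets multilinearly. Brackets of negative genus are
zero, and $\tau_{0,1}$ is read as $0$ when $r=2$.

\begin{theorem}\label{closed}
The series $\Lower(r)$ in \eqref{eqmain} is the coefficient of $y^r$ in
\begin{multline}\label{eqclosed}
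\sum_{h=1}^{\lfloor r/2\rfloor}\Big(\frac{-1}{4r}\Big)^h
\Bigg(\frac{r\,\cor{(y^{-1}\tau_{0,0}-\tau_{0,1})V^{2h+1}}_{g-h}}{(2h+1)!}
-\frac{r\,\cor{\tau_{0,0}^2V^{2h}}_{g-h}}{(2h)!}\\
+\frac12\sum_{\substack{a+b=h\\ g_1+g_2=g-h}}
\frac{\cor{\tau_{0,0}V^{2a+1}}_{g_1}\cor{\tau_{0,0}V^{2b+1}}_{g_2}}
{(2a+1)!\,(2b+1)!}\Bigg),
\end{multline}
where $a,b,g_1,g_2$ run over nonnegative integers.
\end{theorem}

Here we use Witten's conjecture in its tau-function form \cite{FSZ,Gi}. Let
$\epsilon=\sqrt{-1}/\sqrt r$, and introduce times $T_k$ by
$$
t_{n,m}=\epsilon^{2n+1}(m+1)(r+m+1)\cdots(nr+m+1)\,T_{nr+m+1}.
$$
Then $e^F$, regarded as independent of $T_r,T_{2r},\dots$, is a tau-function of
the KP hierarchy. (See also \cite[\S4]{BCT}, where the times differ from ours
by a rescaling $T_k\mapsto c^kT_k$, which preserves tau-functions.) Write
$$
\partial_k=\frac{\partial}{\partial T_k},\qquad
\nabla=\sum_{k\geq1}\frac{y^k}{k}\partial_k,\qquad \phi=(e^{-\nabla}-1)F.
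$$
For any KP tau-function $e^F$, the wave function
$\Psi=\exp(\sum T_ky^{-k}+\phi)$ satisfies
\begin{equation}\label{eqheat}
\partial_2\Psi=\partial_1^2\Psi+2(\partial_1^2F)\Psi;
\end{equation}
see \cite{Di,TT}. Theorem~\ref{closed} is one coefficient of this classical
equation.

\begin{proof}[Proof of Theorem~\ref{closed}]
Dividing \eqref{eqheat} by $\Psi$ gives
$$
\partial_2\phi=\partial_1^2(\phi+2F)+2y^{-1}\partial_1\phi+(\partial_1\phi)^2.
$$
Apply the shift $e^{\nabla/2}$, which preserves products. It takes $\phi$ to
$-\epsilon SF$ and $\phi+2F$ to $2CF$, where
\begin{align*}
S&=\frac2\epsilon\sinh\frac\nabla2
=\sum_{h\geq0}\Big(\frac{-1}{4r}\Big)^h\frac{(\nabla/\epsilon)^{2h+1}}{(2h+1)!},\\
C&=\cosh\frac\nabla2
=\sum_{h\geq0}\Big(\frac{-1}{4r}\Big)^h\frac{(\nabla/\epsilon)^{2h}}{(2h)!}.
\end{align*}
The operators $\partial_1$ and $\partial_2$ insert $\epsilon\tau_{0,0}$ and
$2\epsilon\tau_{0,1}$ into a double bracket. After division by $2\epsilon^2$,
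the equation reads
\begin{equation}\label{eqriccati}
y^{-1}S\cor{\tau_{0,0}}
=S\cor{\tau_{0,1}}+C\cor{\tau_{0,0}^2}
-\frac1{2r}\big(S\cor{\tau_{0,0}}\big)^2.
\end{equation}

The operator $\nabla/\epsilon$ inserts
$V-\frac1ry^{r+1}\tau_{1,0}+O(y^{r+2})$. In the coefficient of $y^r$ in
\eqref{eqriccati}, we may therefore replace it by the insertion of $V$, provided
that we add $-\frac1r\cor{\tau_{1,0}\tau_{0,0}}$ on the left. Solve for
$\cor{\tau_{1,0}\tau_{0,0}}$ and group the terms by the exponent $h$ of
$-1/(4r)$. Since $V$ has degree $r-1$ in $y$, the terms with $h=0$ give just
$\frac12\sum z_mz_{r-2-m}$. Those with $h>r/2$ give nothing. The others give
the coefficient of $y^r$ in \eqref{eqclosed}, summed over $g$.

It remains to separate the genera. In each term with exponent $h$, the
insertions satisfy $\sum(m_i+1)=r+2$, and the numbers $s-2$ attached to its
brackets add up to $2h$. By \eqref{eqdeg1} and \eqref{eqdeg2}, the term has the
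degree of $\cor{\tau_{1,0}\tau_{0,0}}_g$ exactly when its genera add up to
$g-h$.
\end{proof}

\begin{example}
Formula \eqref{eqclosed} gives
$$
\Lower(2)=\frac1{12}\cor{\tau_{0,0}^4}_{g-1},\qquad
\Lower(3)=\frac16\cor{\tau_{0,0}^3\tau_{0,1}}_{g-1},
$$
and
\begin{multline*}
\Lower(4)=\frac18\cor{\tau_{0,0}^3\tau_{0,2}}_{g-1}
+\frac18\cor{\tau_{0,0}^2\tau_{0,1}^2}_{g-1}\\
-\frac1{96}\sum_{g_1+g_2=g-1}\cor{\tau_{0,0}^2}_{g_1}\cor{\tau_{0,0}^4}_{g_2}
-\frac1{1920}\cor{\tau_{0,0}^6}_{g-2}.
\end{multline*}
For $r=4$, the coefficient of $y^2$ in \eqref{eqriccati} says that
$\cor{\tau_{0,1}^2}=z_2+\frac18z_0^2+\frac1{48}z_0''$. Summing $\Lower(4)$ over
$g$ and substituting this, we get
$$
\frac14z_2''+\frac1{48}z_0z_0''+\frac1{32}(z_0')^2+\frac1{480}z_0^{(4)},
$$
which is the polynomial $W_4$ computed in \cite[Example~3.7]{LVX}.
\end{example}

\end{document}
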